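\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Two-Sided Estimates\\
for the Nonlinear Fourier Transform of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molnar proved that the Birkhoff map of the periodic KdV equation and its
inverse obey polynomial bounds in every integer Sobolev norm, linear in the
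norm of top order. We give a short proof. It rests on one identity: the
Stieltjes transform of a positive measure built from the actions is the
variance of a periodic solution of the Riccati equation. The proof also gives
a stronger estimate, whose remainder is a power of the $L^2$-norm alone and
has the optimal exponent.
\end{abstract}

% ======================================================================
\section{Introduction}

The \emph{KdV equation}
\[
  u_t=-u_{xxx}+6uu_x,\qquad x\in\T=\R/\Z,
\]
preserves the mean $[u]=\int_\T u\dd x$. For an integer $m\ge0$ let $\Hs_0^m$
be the space of real functions $u=\sum_{n\in\Z}u_n\e^{2\pi\ii nx}$ of mean
zero for which
\[
  \n{u}_m^2:=\sum_{n\in\Z}(1+|2n\pi|)^{2m}|u_n|^2
\]
is finite. Let $h_\star^m$ be the space of real sequences
$(x,y)=(x_n,y_n)_{n\ge1}$ for which
\[
  \n{(x,y)}_{h_\star^m}^2:=\sum_{n\ge1}(2n\pi)^{2m+1}(x_n^2+y_n^2)
\]
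is finite. Kappeler \& P\"oschel~\cite{KP} construct the \emph{Birkhoff map}
$\Omega\colon\Hs_0^0\to h_\star^0$ and show that it restricts to a bi-analytic
diffeomorphism $\Hs_0^m\to h_\star^m$ for each $m$. In the coordinates
$\Omega(u)=(x_n,y_n)_{n\ge1}$ the KdV flow rotates each pair $(x_n,y_n)$ and
leaves the \emph{actions} $I_n=(x_n^2+y_n^2)/2$ fixed. This nonlinear Fourier
transform satisfies Parseval's identity
$\n{\Omega(u)}_{h_\star^0}=\n{u}_0$. Our aim is a short proof of its higher
order counterpart, the main theorem of~\cite{Mo}.

\begin{thm}[Molnar]\label{main}
Let $m\ge1$ be an integer. There are constants $c_m,d_m>0$, depending only on
$m$, such that every $u\in\Hs_0^m$ satisfies
\begin{align*}
  \textup{(i)}&\quad
  \n{\Omega(u)}_{h_\star^m}
   \le c_m\bigl(\n{u}_m+(1+\n{u}_{m-1})^m\n{u}_{m-1}\bigr),\\
  \textup{(ii)}&\quad
  \n{u}_m\le d_m\bigl(\n{\Omega(u)}_{h_\star^m}
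   +(1+\n{\Omega(u)}_{h_\star^{m-1}})^m\n{\Omega(u)}_{h_\star^{m-1}}\bigr).
\end{align*}
\end{thm}

Both inequalities follow from a single stronger one.

\begin{thm}\label{strong}
For each integer $m\ge1$ and each $\varepsilon>0$ there is a constant
$C_{m,\varepsilon}$ such that every $u\in\Hs_0^m$ satisfies
\[
  \Bigl|\,\n{\Omega(u)}_{h_\star^m}^2-\n{\partial_x^mu}_0^2\,\Bigr|
  \le\varepsilon\n{\partial_x^mu}_0^2+C_{m,\varepsilon}\n{u}_0^{2+4m/3}.
\]
\end{thm}

Since $\n{\Omega(u)}_{h_\star^m}^2=2\sum_{n\ge1}(2n\pi)^{2m+1}I_n$, these are
equally estimates for the actions. For $\varepsilon<1$ the exponent $2+4m/3$
cannot be lowered. We show this in the appendix, which the proofs of the two
theorems do not use.

\medskip
\emph{Method of proof.}
We place on the $n$th spectral gap of Hill's operator a positive measure of
mass $n\pi I_n$, and call the sum of these measures $\mu$. For large $\kappa$
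the Riccati equation $w'+w^2=u+\kappa^2$ has a positive periodic solution, and
\begin{equation}\label{key}
  \int\frac{\mathrm{d}\mu(t)}{t+\kappa^2}=[w^2]-[w]^2 .
\end{equation}
Expanding in $1/\kappa$ expresses the $m$th moment of $\mu$ through $u$. This
moment, suitably normalized, is close to $\n{\Omega(u)}_{h_\star^m}^2$ by the
min-max principle. It is close to $\n{\partial_x^mu}_0^2$ by the
Cauchy--Schwarz inequality on the Fourier side. The two errors have the same
form, and one interpolation disposes of both.

From the theory of the Birkhoff map we use only the continuity of
$\Omega\colon\Hs_0^m\to h_\star^m$ and the formula defining the actions. The
other quoted results are the basic facts of Floquet theory and the Herglotz
representation. They are stated in Section~\ref{s:setup}.

\medskip
\emph{Related results.}
Two-sided bounds between actions and Sobolev norms were first obtained by
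Korotyaev~\cite{Ko1}, with remainders of higher degree. Korotyaev \&
Kuksin~\cite{KK} give further bounds for $m=1$. To our knowledge, the only
earlier proof of Theorem~\ref{main} for all $m$ is the one in~\cite{Mo}. That
paper also treats general weighted Sobolev spaces, which we do not consider.

We keep Molnar's plan of comparing both norms with one conserved quantity. Up
to normalization, the moments of $\mu$ are his sums of the higher level actions
of McKean \& Vaninsky~\cite{MV}, and Proposition~\ref{trace} is his trace
formula in another form. The simplification lies in three places.
\begin{itemize}
\item In \cite{Mo} the trace formula is derived from an analytic theory of the
  Floquet exponent for complex potentials, high energy asymptotics of the
  discriminant, and the density of finite-gap potentials. Here we fix one real
  potential and expand at negative energy, where positivity controls the
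  remainder in a few lines.
\item In \cite{Mo} the gaps are located by a Lyapunov--Schmidt reduction, and
  low and high modes are treated separately. Here the trivial bound
  $|\lambda_n^\pm-n^2\pi^2|\le\n{u}_{L^\infty}$ suffices for all $n$.
\item In \cite{Mo} estimate (ii) needs an induction on $m$ and a case analysis
  of the monomials in the KdV Hamiltonians. Here one estimate covers all
  monomials and both directions.
\end{itemize}

The tools themselves are classical. The quasimomentum $k$ of
Lemma~\ref{stieltjes} and its boundary values go back to Marchenko \&
Ostrovskii~\cite{MO}. The lowest moments of $\mu$, after a shift of the energy,
appear as expansion coefficients of $k^2$ in \cite[Section~2.3]{KK}, following
earlier work of Korotyaev. The case of \eqref{key} in which $-\kappa^2$ is the
bottom of the spectrum is contained in~\cite{Ko2}. Generating conservation laws
from the Riccati equation is due to Miura, Gardner \& Kruskal~\cite{MGK}, and
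absorbing their lower order terms by interpolation is a standard device, see
for instance~\cite{BS,La}. Large negative energies are also used to control
Sobolev norms by Killip, Vi\c{s}an \& Zhang~\cite{KVZ}.

\medskip
\emph{Organization of the paper.}
Section~\ref{s:setup} introduces $\mu$ and computes its moments.
Section~\ref{s:actions} compares them with the actions.
Section~\ref{s:sobolev} compares them with the Sobolev norms and completes the
proofs.

% ======================================================================
\section{Setup}\label{s:setup}

Fix a smooth real function $q$ on $\T$ with $[q]=0$, and put
\[
  a:=\sum_{n\in\Z}|q_n|\ \ge\ \n{q}_{L^\infty}.
\]
We recall the Floquet theory of \emph{Hill's operator} $-\partial_x^2+q$,
see~\cite{MW}. Its eigenvalues on $\R/2\Z$, listed with multiplicity, are
\[
  \lambda_0^+<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dotsb .
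\]
The intervals $[\lambda_{n-1}^+,\lambda_n^-]$ are the \emph{bands} and the
intervals $G_n=[\lambda_n^-,\lambda_n^+]$ are the \emph{gaps}, $n\ge1$. The
period map of $-y''+qy=\lambda y$ has determinant $1$, and its trace
$\Delta(\lambda)$ is entire. For $\lambda\in\C$ one has
$\Delta(\lambda)\in[-2,2]$ exactly when $\lambda$ lies in a band, and
$|\Delta|<2$ in the interior of each band. Moreover
$\Delta(\lambda_n^\pm)=2(-1)^n$, $\Delta>2$ on $(-\infty,\lambda_0^+)$, and
$(-1)^n\Delta\ge2$ on $G_n$. On $(-\infty,\lambda_0^+]$ and on the gaps we set
\[
  f:=\arccosh\bigl(|\Delta|/2\bigr),
\]
so that the eigenvalues of the period map have moduli $\e^{\pm f}$ there.
Comparison with $q=0$ by the min-max principle gives
\begin{equation}\label{minmax}
  \lambda_0^+\ge-a,\qquad |t-n^2\pi^2|\le a\quad\text{for all }t\in G_n,\ n\ge1.
\end{equation}

The actions are defined by the formula of Flaschka \&
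McLaughlin~\cite{FM,KP},
\[
  I_n=\frac2\pi\int_{G_n}
      \frac{(-1)^{n+1}\,t\,\dot\Delta(t)}{\sqrt{\Delta(t)^2-4}}\dd t
     =\frac2\pi\int_{G_n}f(t)\dd t .
\]
The dot is the derivative in the spectral parameter, and the second equality is
an integration by parts. Let $\mu$ be the measure on $\R$ with density
$2nf(t)$ on $G_n$, $n\ge1$, and density zero elsewhere. Then
$\mu(G_n)=n\pi I_n$. For integers $m\ge0$ we shall compare the three quantities
\[
  A_m:=\n{\Omega(q)}_{h_\star^m}^2=4\sum_{n\ge1}(2n\pi)^{2m}\mu(G_n),\qquad
  M_m:=4\int(4t)^m\dd\mu(t),\qquad
  X_m:=\n{\partial_x^mq}_0^2 .
\]
Every $A_m$ is finite because $q$ is smooth. By \eqref{minmax}, all moments of
$\mu$ therefore converge absolutely.

We use the \emph{Herglotz representation} \cite[Chapter~3]{Ak} in the
following form. Let $g$ be holomorphic with $\Im g\ge0$ in the upper half-plane
and continuous up to $\R$. If the measure
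$\mathrm{d}\nu=\pi^{-1}\Im g(t)\dd t$ is finite, then
$g(\lambda)=\alpha\lambda+\beta+\int(t-\lambda)^{-1}\dd\nu(t)$ with real
constants $\alpha,\beta$.

\begin{lem}\label{stieltjes}
There are real constants $\alpha,\beta$ such that
\[
  -f(\lambda)^2=\alpha\lambda+\beta+\int\frac{\mathrm{d}\mu(t)}{t-\lambda},
  \qquad\lambda<\lambda_0^+ .
\]
\end{lem}

\begin{proof}
The map $k\mapsto2\cos k$ is a covering of $\C\setminus[-2,2]$ by the upper
half-plane. On the simply connected domain $\C\setminus[\lambda_0^+,\infty)$
there is thus a holomorphic function $k$ with
\[
  2\cos k=\Delta,\qquad\Im k>0,\qquad k=\ii f\ \text{ on }(-\infty,\lambda_0^+).
\]
The function $\dot k^2=\dot\Delta^2/(4-\Delta^2)$ is meromorphic in $\C$ with
at most simple poles. Hence $\dot k$ has at most inverse square root
singularities, and $k$ extends continuously from the upper half-plane to $\R$,
with $k(\lambda_0^+)=0$.

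On a gap, $\Im k=f$ and $\Re k$ is a constant multiple of $\pi$. Inside a band,
$k$ is real and analytic. It is nondecreasing there by the Cauchy--Riemann
equations, since $\Im k>0$ above the band. As $\cos k$ passes from $\pm1$ to
$\mp1$ within $(-1,1)$, the increase of $k$ across the band is exactly $\pi$.
Consequently $k=n\pi+\ii f$ on $G_n$, and
$\pi^{-1}\Im k(t)^2\dd t=\mathrm{d}\mu(t)$ on $\R$.

In the upper half-plane, $\arg k\in(0,\pi)$ is a bounded harmonic function. Its
boundary values on $\R\setminus\{\lambda_0^+\}$ lie in $[0,\pi/2]$, so
$\arg k\le\pi/2$ by the maximum principle. Thus $\Im k^2\ge0$. Apply the
Herglotz representation to $g=k^2$ and let $\lambda$ tend to a point of
$(-\infty,\lambda_0^+)$.
\end{proof}

For real functions on $\T$ write $\cov(g,h):=[gh]-[g][h]$. Define
\begin{equation}\label{recursion}
  s_0:=q,\qquad s_{j+1}:=-s_j'-\sum_{i+l=j-1}s_is_l\quad(j\ge0),
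\end{equation}
where $i,l\ge0$, so that the sum is empty for $j=0$.

\begin{prop}[Trace formula]\label{trace}
For every $m\ge0$,
\[
  (-1)^mM_m=\sum_{i+l=2m}\cov(s_i,s_l).
\]
In particular, $A_0=M_0=X_0$.
\end{prop}

\begin{proof}
Let $\kappa>\sqrt a$. Then $q+\kappa^2>0$ and $-\kappa^2<\lambda_0^+$. Put
$p=f(-\kappa^2)>0$, and choose a real solution $\psi\not\equiv0$ of
$\psi''=(q+\kappa^2)\psi$ with $\psi(x+1)=\e^p\psi(x)$. The product $\psi\psi'$
tends to zero as $x\to-\infty$, and its derivative
$(\psi')^2+(q+\kappa^2)\psi^2$ is positive. Hence $\psi\psi'>0$. So
$w:=\psi'/\psi$ is smooth, positive and $1$-periodic, and
\[
  w'+w^2=q+\kappa^2,\qquad[w]=p .
\]
Taking the mean of the differential equation gives $[w^2]=\kappa^2$. By
Lemma~\ref{stieltjes},
\begin{equation}\label{variance}
  \cov(w,w)=\kappa^2-p^2
  =(1-\alpha)\kappa^2+\beta+\int\frac{\mathrm{d}\mu(t)}{t+\kappa^2}.
\end{equation}

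We expand both sides as $\delta:=1/(2\kappa)\to0$. The $O$-terms may depend on
$q$ and $m$, since they serve only to identify coefficients. The recursion
\eqref{recursion} says that $W:=\kappa+\sum_{j=0}^{2m}\delta^{j+1}s_j$
satisfies $W'+W^2=q+\kappa^2+O(\delta^{2m+1})$ uniformly on $\T$. The
difference $z:=w-W$ therefore obeys
\[
  z'+(w+W)z=O(\delta^{2m+1}).
\]
Since $w>0$, we have $w+W\ge\kappa/2$ for large $\kappa$. At a maximum of $|z|$
the derivative $z'$ vanishes, so $\n{z}_{L^\infty}=O(\delta^{2m+2})$. As $\cov$
ignores additive constants, it follows that
\[
  \cov(w,w)=\sum_{j=0}^{2m}\delta^{j+2}\sum_{i+l=j}\cov(s_i,s_l)
            +O(\delta^{2m+3}).
\]
On the other hand, $\mu$ is supported in $[-a,\infty)$ and has finite moments,
so
\[
  \int\frac{\mathrm{d}\mu(t)}{t+\kappa^2}
  =\int\frac{4\delta^2\dd\mu(t)}{1+4t\delta^2}
  =\sum_{j=0}^m(-1)^jM_j\,\delta^{2j+2}+O(\delta^{2m+4}).
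\]
Insert both expansions into \eqref{variance}. The coefficients of
$\delta^{-2}$ and $\delta^0$ give $\alpha=1$ and $\beta=0$, which is
\eqref{key}. The coefficient of $\delta^{2m+2}$ gives the trace formula.
\end{proof}

% ======================================================================
\section{Estimating the actions}\label{s:actions}

From now on $m\ge1$, and $C$ denotes constants that depend only on $m$.

\begin{lem}\label{actions}
$\displaystyle|M_m-A_m|\le C\sum_{j=1}^ma^jA_{m-j}$.
\end{lem}

\begin{proof}
For $t\in G_n$ we have $|4t-(2n\pi)^2|\le4a$ by \eqref{minmax}. The binomial
theorem gives
\[
  \bigl|(4t)^m-(2n\pi)^{2m}\bigr|\le C\sum_{j=1}^ma^j(2n\pi)^{2(m-j)} .
\]
Integrate over $G_n$ against $4\mu$ and sum over $n$.
\end{proof}

% ======================================================================
\section{Estimating the Sobolev norms}\label{s:sobolev}

The same bound holds with the Sobolev norms in place of the actions.

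\begin{lem}\label{sobolev}
$\displaystyle|M_m-X_m|\le C\sum_{j=1}^ma^jX_{m-j}$.
\end{lem}

\begin{proof}
Give the monomial $q^{(d_1)}\dotsm q^{(d_r)}$ the weight $2r+d_1+\dots+d_r$. By
\eqref{recursion}, $s_i$ equals $(-1)^iq^{(i)}$ plus a linear combination, with
coefficients independent of $q$, of monomials of weight $i+2$ having at least
two factors. Insert this into the trace formula. After integration by parts,
the linear terms contribute
\[
  \sum_{i=0}^{2m}\bigl[q^{(i)}q^{(2m-i)}\bigr]
  =\sum_{i=0}^{2m}(-1)^{m-i}X_m=(-1)^mX_m .
\]

Every other term is a fixed multiple of the covariance of two monomials which
together have weight $2m+4$ and $r\ge3$ factors. Write $r=j+2$. The two
monomials then carry $2(m-j)$ derivatives in total, and $1\le j\le m$. Since
$\cov(g,h)=\sum_{n\ne0}g_nh_{-n}$, the modulus of their covariance is at most
\[
  \sum_{n_1+\dots+n_r=0}\Bigl(\max_i|2\pi n_i|\Bigr)^{2(m-j)}
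  |q_{n_1}\dotsm q_{n_r}| .
\]
By symmetry we may, at the cost of a factor $r^2$, sum only over indices with
$|n_1|\ge|n_2|\ge|n_i|$ for all $i\ge3$. For these, $|n_1|\le(r-1)|n_2|$,
because the $n_i$ add up to zero. So the sum is at most
\[
  C\sum_{n_3,\dots,n_r}|q_{n_3}\dotsm q_{n_r}|
  \sum_{n_1+n_2=-(n_3+\dots+n_r)}
  |2\pi n_1|^{m-j}|q_{n_1}|\;|2\pi n_2|^{m-j}|q_{n_2}| .
\]
By Cauchy--Schwarz the inner sum is at most $X_{m-j}$. The outer sum then
contributes the factor $a^{r-2}=a^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Both sides of the estimate are continuous on $\Hs_0^m$, so it suffices to treat
smooth $u=q\ne0$. Let $0<\eta<1$, and let $C_\eta$ denote constants that depend
only on $m$ and $\eta$. By Young's inequality, for each $1\le j\le m$ the
quantity $a^j(2n\pi)^{2(m-j)}$ is bounded by an arbitrarily small multiple of
$(2n\pi)^{2m}$ plus a multiple of $a^m$. Apply this termwise to the series
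defining $A_{m-j}$ and $X_{m-j}$. Lemmas~\ref{actions} and~\ref{sobolev},
together with $A_0=X_0$, then yield
\begin{equation}\label{almost}
  |A_m-X_m|\le\eta\,(A_m+X_m)+C_\eta\,a^mX_0 .
\end{equation}

To bound $a$, split $\sum_{n\ne0}|q_n|$ at $|n|=N>0$. Cauchy--Schwarz gives
$a\le C(N^{1/2}X_0^{1/2}+N^{1/2-m}X_m^{1/2})$, and with $N^{2m}=X_m/X_0$ this
becomes
\begin{equation}\label{wiener}
  a^m\le C\,X_m^{1/4}X_0^{m/2-1/4}.
\end{equation}
By Young's inequality again, the last term of \eqref{almost} is at most
\[
  C_\eta X_m^{1/4}X_0^{m/2+3/4}\le\eta X_m+C_\eta X_0^{1+2m/3}.
\]
Since $A_m\le X_m+|A_m-X_m|$, we arrive at
\[
  (1-\eta)\,|A_m-X_m|\le3\eta X_m+C_\eta X_0^{1+2m/3}.
\]
Choose $\eta$ so that $3\eta/(1-\eta)\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $\Hs_0^m$ we have $\n{\partial_x^mu}_0\le\n{u}_m\le2^m\n{\partial_x^mu}_0$.
Theorem~\ref{strong} with $\varepsilon=1/2$ therefore gives
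\[
  \n{\Omega(u)}_{h_\star^m}\le C\bigl(\n{u}_m+\n{u}_0^{1+2m/3}\bigr),\qquad
  \n{u}_m\le C\bigl(\n{\Omega(u)}_{h_\star^m}+\n{u}_0^{1+2m/3}\bigr).
\]
The identity $A_0=X_0$ extends by continuity to
$\n{u}_0=\n{\Omega(u)}_{h_\star^0}$. This number is at most $\n{u}_{m-1}$ and
at most $\n{\Omega(u)}_{h_\star^{m-1}}$. As $t^{1+2m/3}\le(1+t)^mt$ for
$t\ge0$, both (i) and (ii) follow.
\end{proof}

% ======================================================================
\appendix
\section{Appendix -- Optimality of the exponent}

Since $\Omega$ is a bijection $\Hs_0^m\to h_\star^m$ for every $m$, there are
smooth potentials $q$ with $I_n=0$ for all $n\ge2$ and $X_0$ arbitrarily large.
They satisfy $A_m=(2\pi)^{2m}X_0$.

For $t\in G_1$ we have $|q-t|\le b^2:=\pi^2+2a$ by \eqref{minmax}. Every real
solution of $y''=(q-t)y$ thus obeys
\[
  \bigl(b^2y^2+(y')^2\bigr)'=2(b^2+q-t)\,yy'\le2b\,\bigl(b^2y^2+(y')^2\bigr).
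\]
Applied to a solution with $y(x+1)=-\e^{f(t)}y(x)$, this gives $f(t)\le b$. As
$G_1$ has length at most $2a$, we obtain $X_0=4\mu(G_1)\le16ab$. Hence
$a\ge cX_0^{2/3}$ for large $X_0$, and \eqref{wiener} gives
$X_m\ge c'X_0^{1+2m/3}$, with constants $c,c'>0$ independent of $q$. Since
$A_m$ is only linear in $X_0$, Theorem~\ref{strong} with $\varepsilon<1$ fails
for every exponent smaller than $2+4m/3$.

% ======================================================================
\begin{thebibliography}{99}

\bibitem{Ak} N.~I. Akhiezer, \emph{The Classical Moment Problem}, Oliver \&
Boyd, 1965.

\bibitem{BS} J.~L. Bona and R.~Smith, The initial-value problem for the
Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A}
278 (1975), 555--601.

\bibitem{FM} H.~Flaschka and D.~W. McLaughlin, Canonically conjugate variables
for the Korteweg--de Vries equation and the Toda lattice with periodic boundary
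conditions, \emph{Progr. Theoret. Phys.} 55 (1976), 438--456.

\bibitem{KP} T.~Kappeler and J.~P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an and X.~Zhang, Low regularity conservation
laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018), 1062--1090.

\bibitem{Ko1} E.~Korotyaev, Estimates for the Hill operator I and II,
\emph{J. Differential Equations} 162 (2000), 1--26, and 223 (2006), 229--260.

\bibitem{Ko2} E.~Korotyaev, Estimates for solutions of KdV on the phase space
of periodic distributions in terms of action variables, arXiv:0910.4334.

\bibitem{KK} E.~Korotyaev and S.~Kuksin, KdV Hamiltonian as function of
actions, arXiv:1110.4475.

\bibitem{La} P.~D. Lax, Periodic solutions of the KdV equation,
\emph{Comm. Pure Appl. Math.} 28 (1975), 141--188.

\bibitem{MW} W.~Magnus and S.~Winkler, \emph{Hill's Equation}, Interscience,
1966.

\bibitem{MO} V.~A. Marchenko and I.~V. Ostrovskii, A characterization of the
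spectrum of Hill's operator, \emph{Math. USSR-Sb.} 26 (1975), 493--554.

\bibitem{MV} H.~P. McKean and K.~L. Vaninsky, Action-angle variables for the
cubic Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 50 (1997),
489--562.

\bibitem{MGK} R.~M. Miura, C.~S. Gardner and M.~D. Kruskal, Korteweg--de Vries
equation and generalizations. II. Existence of conservation laws and constants
of motion, \emph{J. Math. Phys.} 9 (1968), 1204--1209.

\bibitem{Mo} J.-C. Molnar, On two-sided estimates for the nonlinear Fourier
transform of KdV, arXiv:1502.04550.

\end{thebibliography}

\end{document}
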